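\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\En}{\mathcal E}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[A short proof of Li's estimate]
{A short proof of Li's estimate for spherical functions on $\SL(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li proved a bound for the spherical functions of $\SL(3,\R)$ that
stays uniform when the group variable and the spectral parameter both
approach the walls. We give a short proof that uses only calculus.
Expanding $1=\det k$ splits Harish-Chandra's integral into six pieces.
The sum of their squared moduli decreases along a broken line in the Weyl
chamber, and an integration by parts in one variable gives the rate.
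The method also removes Li's compactness hypothesis. With one cited
input, it extends his estimate to all semisimple groups of real rank two.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\mathrm{SO}(3)$, with Haar probability measure $dk$. For
$h\in\R^3$ write $h_{jl}=h_j-h_l$ and
$e^h=\operatorname{diag}(e^{h_1},e^{h_2},e^{h_3})$. Let $\fa\subset\R^3$
be the plane $h_1+h_2+h_3=0$, and let $\rho=(1,0,-1)$. Every real
$3\times3$ matrix $g$ with $\det g>0$ factors uniquely as
$g=k\,e^{\mathsf H(g)}n$, with $k\in K$, $\mathsf H(g)\in\R^3$ and $n$
upper triangular unipotent. For $\nu\in\fa$, the spherical function with
spectral parameter $i\nu$ is
\[
 \varphi_{i\nu}(g)=\int_K F(gk)\,dk,
 \qquad F(g)=e^{\langle i\nu-\rho,\,\mathsf H(g)\rangle}.
\]
Put
\[
 B(h,\nu)=\sum_{w\in S_3}\ \prod_{j<l}
 \bigl(1+|h_{jl}|\,|\nu_{w(j)}-\nu_{w(l)}|\bigr)^{-1/2}.
\]

\begin{theorem}[{Li \cite[Theorem 1.1]{Li}}]\label{main}
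For every compact set $\omega\subset\fa$ there is a constant $C_\omega$
such that
\[
 |\varphi_{i\nu}(e^h)|\le C_\omega\,B(h,\nu)
 \qquad\text{for all } h\in\omega,\ \nu\in\fa .
\]
\end{theorem}

Li identifies $\fa$ with its dual by the Killing form, so his right-hand
side is $B(h,\nu/6)$. This changes only the constant.

\subsection*{Previous results}
For general semisimple groups, Duistermaat, Kolk and Varadarajan
\cite[Theorem 11.1]{DKV} obtained a bound of this strength when $h$ stays
away from the walls. Marshall \cite[Theorem 1.3]{Mar} did so when the
direction of $\nu$ stays away from the walls. The bounds of Blomer--Pohl
\cite{BP} and Matz--Templier \cite{MT} are uniform in both variables but
give less decay. For complex groups, the full analogue of
Theorem~\ref{main} was proved by Brumley, Marshall, Matz and Peterson
\cite[Theorem 2.5]{BMMP} and by Li and Zhang \cite{LZ}.

The only proof of Theorem~\ref{main} that I know of is Li's. It
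linearizes the phase by a theorem of Duistermaat \cite{Du}. It then
constructs a local normal form, depending smoothly on the parameters, at
each type of critical point. There are six types when both variables are
singular, and others when one is regular. The resulting stationary phase
estimates are patched together by partitions of unity.

\subsection*{What is new}
Sections \ref{sec:system} and \ref{sec:proof} give a complete proof of
Theorem~\ref{main} that quotes no outside result. It needs no
linearization, critical points, normal forms or partitions of unity.
Instead we study an energy whose derivative is minus a weighted sum of
nine squares. When the two terms inside a square oscillate at well
separated frequencies, the cross term averages out and the square
produces decay. The remaining squares, which account for all the
degenerations at the walls, have the right sign and are discarded.

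Section~\ref{sec:more} is not needed for Theorem~\ref{main}. It proves
two further results that I have not found in the literature. The constant
$C_\omega$ can be taken independent of $\omega$, and the generalization
that Li expects for semisimple groups holds in real rank two. We do not
reprove Li's auxiliary estimates for integrals with an arbitrary smooth
amplitude. His application to eigenfunctions needs only
Theorem~\ref{main}.

\subsection*{Sources of the ideas}
The system in Lemma~\ref{system} is a case of the trigonometric
Knizhnik--Zamolodchikov system of Cherednik, Matsuo and Opdam
\cite{Ch,Mat,Op}. We derive it directly from the expansion of the
determinant. This derivation is in the spirit of the links between small
$K$-types and graded Hecke algebras in \cite{Oda,CT}. De Jeu \cite{dJ}
and Opdam \cite{Op} used the monotonicity of the energy to prove
boundedness.

For the Dunkl kernel, which is the flat analogue, decay was deduced from
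the first-order system by R\"osler and de Jeu \cite{RdJ}, by Langen
\cite{La}, and by Chang, Li, Wen and Wu \cite{CLWW}. Langen, following
Clerc, moves along the same broken lines as we do. The paper \cite{CLWW}
also cuts the time interval at the reciprocals of the frequencies, and
its matrix evolution estimate is a close relative of
Lemma~\ref{average}. The kernel bounds in \cite{RdJ,La} are for a fixed
regular spectral parameter, and the one in \cite{CLWW} becomes infinite
on the spectral walls.

\section{Six integrals}\label{sec:system}

Fix $\nu$. For $w\in S_3$ and $h\in\R^3$ put
\[
 u_w(x)=\sgn(w)\,x_{1,w(1)}\,x_{2,w(2)}\,x_{3,w(3)},
 \qquad
 \Phi_w(h)=\int_K u_w(k)\,F(e^hk)\,dk .
\]
Since $\sum_w u_w=\det=1$ on $K$, we have
$\varphi_{i\nu}(e^h)=\sum_w\Phi_w(h)$. Let $\tau_{jl}$ be the
transposition of $j$ and $l$, and let $\epsilon_{jl}(w)=\pm1$ be the sign
of $w(l)-w(j)$.

\begin{lemma}\label{system}
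Let $\xi\in\R^3$ and $\theta_w=\sum_j\xi_j\nu_{w(j)}$. At every $h$ with
distinct coordinates,
\begin{equation}\label{kz}
 \partial_\xi\Phi_w=i\theta_w\Phi_w-\frac12\sum_{j<l}\xi_{jl}
 \Bigl[\coth(h_{jl})\,(\Phi_w-\Phi_{w\tau_{jl}})
       +\epsilon_{jl}(w)\,\Phi_{w\tau_{jl}}\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $E_{jl}$ be the matrix units. The flows $x\mapsto e^{tE_{jl}}x$ and
$x\mapsto xe^{tE_{pq}}$ are generated by the vector fields
\[
 L_{jl}=\sum_q x_{lq}\frac{\partial}{\partial x_{jq}},
 \qquad
 R_{pq}=\sum_j x_{jp}\frac{\partial}{\partial x_{jq}} .
\]
Put $f(x)=F(e^hx)$. Then $L_{jl}f(x)=e^{h_{jl}}(L_{jl}F)(e^hx)$, and
$L_{jl}F=L_{lj}F$ because $F$ is left $K$-invariant. Also
$F(ge^yn)=e^{\langle i\nu-\rho,y\rangle}F(g)$ for $y\in\R^3$ and $n$
upper triangular unipotent. Hence
\begin{equation}\label{rules}
\begin{aligned}
 L_{jj}f&=\partial f/\partial h_j, &\qquad
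 L_{lj}f&=e^{-2h_{jl}}L_{jl}f,\\
 R_{qq}f&=(i\nu_q-\rho_q)f, &
 R_{pq}f&=0\quad\text{if }p<q .
\end{aligned}
\end{equation}

Fix $w$ and $j$, put $q=w(j)$, and write $u_w=x_{jq}\,m$. The monomial
$m$ contains no entry from row $j$ or column $q$. So for $l\ne j$ and
$p=w(l)$, the product rule gives
\[
 (L_{lj}-L_{jl})(x_{lq}m)=(R_{qp}-R_{pq})(x_{jp}m)=u_w-u_{w\tau_{jl}} .
\]
These two vector fields generate left and right translations by elements
of $K$. We may therefore integrate by parts on $K$:
\begin{equation}\label{parts}
 \int_K x_{lq}m\,(L_{jl}-L_{lj})f
 =\int_K x_{jp}m\,(R_{pq}-R_{qp})f
 =\Phi_w-\Phi_{w\tau_{jl}} .
\end{equation}

At an orthogonal matrix $x$ we have
\[
 \sum_l x_{lq}L_{jl}f=\frac{\partial f}{\partial x_{jq}}
 =\sum_p x_{jp}R_{pq}f .
\]
Multiply by $m$ and integrate over $K$. By \eqref{rules} and
\eqref{parts}, the result is
\[
 \frac{\partial\Phi_w}{\partial h_j}
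 +\sum_{l\ne j}\frac{\Phi_w-\Phi_{w\tau_{jl}}}{1-e^{-2h_{jl}}}
 =(i\nu_q-\rho_q)\Phi_w
 +\sum_{l\ne j}\frac{1+\epsilon_{jl}(w)}2\,(\Phi_w-\Phi_{w\tau_{jl}}).
\]
Since $(1-e^{-2y})^{-1}=\frac12(1+\coth y)$ and
$\rho_q=\frac12\sum_{l\ne j}\epsilon_{jl}(w)$, this says
\[
 \frac{\partial\Phi_w}{\partial h_j}
 =i\nu_{w(j)}\Phi_w-\frac12\sum_{l\ne j}
 \Bigl[\coth(h_{jl})\,(\Phi_w-\Phi_{w\tau_{jl}})
       +\epsilon_{jl}(w)\,\Phi_{w\tau_{jl}}\Bigr].
\]
The bracket is antisymmetric in $j,l$. Multiplying by $\xi_j$ and summing
over $j$ gives \eqref{kz}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Choose $T$ such that all $|h_{jl}|<T$ on $\omega$. We prove the estimate
for every $h\in\fa$ satisfying these inequalities. All implied constants
in this section depend only on $T$. Both sides of the estimate are
continuous in $(h,\nu)$. They are also symmetric in the coordinates of
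$h$, since $\varphi_{i\nu}$ is $K$-bi-invariant. So we may assume that
$h_1>h_2>h_3$ and that the coordinates of $\nu$ are distinct. Put
\[
 a=\min(h_{12},h_{23}),\qquad b=\max(h_{12},h_{23}),
\]
and let $0<\mu_1\le\mu_2\le\mu_3$ be the three numbers $|\nu_p-\nu_q|$,
$p<q$.

\subsection*{Step 1: a decreasing energy}
Join $0$ to $h$ by the path $\gamma:[0,b]\to\fa$ with
\[
 \gamma_{12}(t)=\min(t,h_{12}),\qquad \gamma_{23}(t)=\min(t,h_{23}).
\]
It has two legs, and its velocity $\xi$ is constant on each. With the
three pairs $j<l$ listed in a suitable order, we have:
\[
\begin{array}{l|c|c}
 & \gamma_{jl}(t) & \xi_{jl}\\ \hline
 \text{first leg, } 0<t<a & t,\ \ t,\ \ 2t & 1,\ 1,\ 2\\
 \text{second leg, } a<t<b & a,\ \ t,\ \ t+a & 0,\ 1,\ 1
\end{array}
\]
Write $\Phi_w(t)$ for $\Phi_w(\gamma(t))$, and put
$\En(t)=\sum_w|\Phi_w(t)|^2$. Recall that $1/y\le\coth y\le1+1/y$ for
$y>0$. Since $t<T$, equation \eqref{kz} and the table give
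\begin{equation}\label{rough}
 \Phi_w'=i\theta_w\Phi_w+O(\En^{1/2}/t).
\end{equation}

Make $S_3$ into a graph by joining each $w$ to $w\tau_{jl}$ by an edge of
\emph{type} $jl$, for each $j<l$. Insert \eqref{kz} into
$\En'=2\re\sum_w\overline{\Phi_w}\,\Phi_w'$. The terms containing
$\theta_w$ contribute nothing. Those containing $\epsilon_{jl}$ cancel in
pairs, because $\epsilon_{jl}(w\tau_{jl})=-\epsilon_{jl}(w)$. What
remains is
\begin{equation}\label{energy}
 \En'=-\sum_{\text{edges }\{v,w\}}
 \xi_{jl}\coth(\gamma_{jl})\,|\Phi_v-\Phi_w|^2,
\end{equation}
where $jl$ is the type of the edge. In particular $\En$ is nonincreasing.
Also $\En(0)\le6$, since $F=1$ and $|u_w|\le1$ on $K$.

\subsection*{Step 2: the rate of decrease}

\begin{lemma}\label{average}
Let $(r,s)$ be an interval inside one leg, with $r>0$. Call an edge
$\{v,w\}$ \emph{fast} if $|\theta_v-\theta_w|\ge1/r$. If every vertex
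lies on at least $d$ fast edges, where $0\le d\le3$, then
\[
 \En(s)\lesssim (r/s)^d\,\En(r).
\]
\end{lemma}

\begin{proof}
For an edge $\{v,w\}$ of type $jl$,
\begin{equation}\label{freq}
 |\theta_v-\theta_w|=\xi_{jl}\,|\nu_{w(j)}-\nu_{w(l)}| .
\end{equation}
So a fast edge has $\xi_{jl}\ne0$. By the table, its weight in
\eqref{energy} is at least $\xi_{jl}/\gamma_{jl}\ge1/(t+r)$; on the
second leg this uses $a\le r$. Discarding the other edges, we get on
$(r,s)$
\[
 (t+r)\,\En'\le-\sum_{\text{fast}}|\Phi_v-\Phi_w|^2
 \le-d\,\En+2\sum_{\text{fast}}\re\bigl(\Phi_v\overline{\Phi_w}\bigr).
\]
In terms of $Y=(t+r)^d\En$ and
$P_{vw}=(t+r)^{d-1}\Phi_v\overline{\Phi_w}$, this reads
\begin{equation}\label{Y}
 Y'\le2\sum_{\text{fast}}\re P_{vw}.
\end{equation}
Clearly $|P_{vw}|\le Y/t$, and \eqref{rough} gives
\[
 i(\theta_v-\theta_w)P_{vw}=P_{vw}'+O(Y/t^2).
\]
Let $r\le t_0\le t_1\le s$ and $M=\max_{[t_0,s]}Y$. For a fast edge,
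integrating the last identity gives
\[
 \Bigl|\int_{t_0}^{t_1}P_{vw}\,dt\Bigr|
 \lesssim r\Bigl(\frac M{t_0}+\frac M{t_1}
      +\int_{t_0}^{t_1}\frac{M}{t^2}\,dt\Bigr)
 =\frac{2r}{t_0}\,M .
\]
Now integrate \eqref{Y} from $t_0$ to a point $t_1$ where $Y=M$. We
obtain
\[
 M\le Y(t_0)+C\,\frac r{t_0}\,M,
\]
with $C\ge1$ depending only on $T$. Take $t_0=\min(2Cr,s)$. Then
$Y(s)\le2Y(t_0)$: this is trivial if $t_0=s$, and otherwise it follows
from the last inequality. Since $\En$ is nonincreasing,
\[
 s^d\En(s)\le Y(s)\le2Y(t_0)\le2(3Cr)^d\,\En(r).\qedhere
\]
\end{proof}

\subsection*{Step 3: counting fast edges}
At any vertex $w$, the three numbers $|\nu_{w(j)}-\nu_{w(l)}|$ are
$\mu_1,\mu_2,\mu_3$ in some order. So on the first leg, the three edges
at $w$ have frequencies \eqref{freq} at least $\mu_1,\mu_2,\mu_3$ in some
order. On the second leg one frequency vanishes. The other two are two of
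the $\mu_n$, so the smaller is at least $\mu_1$ and the larger is at
least $\mu_2$.

Let $d(t)$ be the number of the (possibly empty) intervals
\[
 (1/\mu_1,\,b),\qquad(1/\mu_2,\,b),\qquad(1/\mu_3,\,a)
\]
that contain $t$. Cut $(0,b)$ at those of the points
$a,1/\mu_1,1/\mu_2,1/\mu_3$ that lie in it. This gives at most five
pieces, and $d$ is constant on each. On the piece starting at $0$ we have
$d=0$ and $\En\le6$. On every other piece $(r,s)$, the previous paragraph
shows that each vertex lies on at least $d$ fast edges. Multiplying the
bounds of Lemma~\ref{average}, we obtain
\begin{equation}\label{final}
 \En(b)\lesssim\exp\Bigl(-\int_0^b\frac{d(t)}t\,dt\Bigr)
 =\frac1{\max(1,b\mu_1)\,\max(1,b\mu_2)\,\max(1,a\mu_3)} .
\end{equation}

The group $S_3$ permutes the three pairs $\{j,l\}$ in all possible ways.
Hence one of the terms of $B(h,\nu)$ is
\[
 \bigl[(1+b\mu_1)\,(1+(a+b)\mu_2)\,(1+a\mu_3)\bigr]^{-1/2}.
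\]
The product in brackets is at most $12$ times the denominator in
\eqref{final}. Therefore
\[
 |\varphi_{i\nu}(e^h)|^2=\Bigl|\sum_w\Phi_w(h)\Bigr|^2
 \le6\,\En(b)\lesssim B(h,\nu)^2 .
\]
This proves Theorem~\ref{main}.\qed

\section{Two further results}\label{sec:more}

\subsection*{Removing the compactness hypothesis}

\begin{theorem}
There are absolute constants $C,N$ such that, for all $h,\nu\in\fa$ with
$h_1\ge h_2\ge h_3$,
\[
 |\varphi_{i\nu}(e^h)|\le C\,(1+h_{13})^N e^{-h_{13}}\,B(h,\nu).
\]
In particular, $C_\omega$ in Theorem~\ref{main} can be chosen independent
of $\omega$.
\end{theorem}

\begin{proof}
Keep the reductions and notation of Section~\ref{sec:proof}, now with no
bound on $h$. Implied constants in this proof are absolute. By
Theorem~\ref{main} we may assume $b>1$. Apply \eqref{final} to the point
$\gamma(1)$, for which $(a,b)$ is replaced by $(\min(a,1),1)$. This
replacement divides each factor in the denominator by at most $b$. Hence
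$\En(1)\lesssim b^3B(h,\nu)^2$.

For $t\ge1$, the table gives
$\xi_{jl}\coth\gamma_{jl}=\xi_{jl}+O(e^{-2t})$. Also
$\frac12\sum_{j<l}\xi_{jl}=\xi_{13}$. So \eqref{kz} becomes
\[
 \Phi_w'=(i\theta_w-\xi_{13})\Phi_w
 +\sum_{j<l,\ w(j)>w(l)}\xi_{jl}\,\Phi_{w\tau_{jl}}
 +O(e^{-2t}\En^{1/2}).
\]
Let $\ell(w)\le3$ be the number of inversions of $w$. In the last sum,
$\ell(w\tau_{jl})<\ell(w)$. Therefore the vector $\Psi$ with entries
$\Psi_w=t^{-\ell(w)}e^{\gamma_{13}(t)}\Phi_w$ satisfies
\[
 \Psi_w'=i\theta_w\Psi_w+O(|\Psi|/t).
\]
It follows that $(|\Psi|^2)'\le c\,|\Psi|^2/t$ for an absolute constant
$c$, and so $|\Psi(b)|^2\le b^c|\Psi(1)|^2\lesssim b^c\En(1)$. Thus
\[
 |\varphi_{i\nu}(e^h)|^2\le6\,\En(b)\le6\,b^6e^{-2h_{13}}|\Psi(b)|^2
 \lesssim b^{c+9}e^{-2h_{13}}B(h,\nu)^2.\qedhere
\]
\end{proof}

\subsection*{All groups of real rank two}
Now let $G$ be a connected semisimple Lie group with finite centre. Let
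$\fa$ be a Cartan subspace, $\Sigma^+$ a system of positive restricted
roots with multiplicities $m_\alpha$, and $W$ the Weyl group. Put
$\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$, and write the
reflections as $\tau_\alpha h=h-\alpha(h)\alpha^\vee$.

In place of Lemma~\ref{system} we quote the following facts. For each
$\nu\in\fa^*$ there is a real analytic function $\mathsf G$ on $\fa$ with
$\mathsf G(0)=1$ such that, for all $\xi\in\fa$ and all regular $h$,
\begin{equation}\label{opdam}
 \partial_\xi\mathsf G(h)+\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha(\xi)\,
 \frac{\mathsf G(h)-\mathsf G(\tau_\alpha h)}{1-e^{-2\alpha(h)}}
 =(i\nu+\rho)(\xi)\,\mathsf G(h).
\end{equation}
Moreover $\varphi_{i\nu}(\exp h)=|W|^{-1}\sum_{w\in W}\mathsf G(wh)$.
Here $\mathsf G$ is Opdam's nonsymmetric hypergeometric function
\cite[\S3]{Op} for the roots $2\alpha$ with multiplicities $m_\alpha/2$.
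See also \cite[\S4]{An}, which includes the relation with
$\varphi_{i\nu}$.

\begin{theorem}
Suppose $\dim\fa=2$, and let $\omega\subset\fa$ be compact. For all
$h\in\omega$ and $\nu\in\fa^*$,
\[
 |\varphi_{i\nu}(\exp h)|\le C_{G,\omega}\sum_{w\in W}
 \prod_{\alpha\in\Sigma^+}
 \bigl(1+|\alpha(h)\,\nu(w\alpha^\vee)|\bigr)^{-m_\alpha/2}.
\]
\end{theorem}

\begin{proof}
Put $\Phi_w(h)=\mathsf G(wh)$ and $\theta_w=\nu(w\xi)$. Evaluate
\eqref{opdam} at $(w\xi,wh)$ and write the positive roots as
$\pm w\alpha$ with $\alpha\in\Sigma^+$. This gives
\[
 \partial_\xi\Phi_w=i\theta_w\Phi_w
 -\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha(\xi)
 \Bigl[\coth(\alpha(h))(\Phi_w-\Phi_{w\tau_\alpha})
       -\sgn(w\alpha)\,\Phi_{w\tau_\alpha}\Bigr].
\]
For each $\alpha\in\Sigma^+$, join $w$ to $w\tau_\alpha$ by $m_\alpha$
parallel edges of type $\alpha$.

As before, assume that $h$ is regular and dominant and that $\nu$ is
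regular. Label the simple roots so that $a=\alpha_1(h)\le b=\alpha_2(h)$,
and define $\gamma$ by $\alpha_n(\gamma(t))=\min(t,\alpha_n(h))$. Each
positive root is $\alpha=n_1\alpha_1+n_2\alpha_2$ with integers
$0\le n_1,n_2\le3$. The value $\alpha(\gamma(t))$ is $(n_1+n_2)t$ on the
first leg and $n_1a+n_2t$ on the second. So \eqref{rough} holds, and
\eqref{energy} holds with the weights $\alpha(\xi)\coth\alpha(\gamma)$.
Also $\En(0)=|W|$. On an interval $(r,s)$ inside one leg, every nonzero
weight is at least $1/(t+3r)$. The proof of Lemma~\ref{average} now
applies for $0\le d\le\sum m_\alpha$, with $t+3r$ in place of $t+r$.

Write $\mu_\beta=|\nu(\beta^\vee)|$. An edge of type $\alpha$ at $w$ has
frequency $\alpha(\xi)\mu_{w\alpha}$. It is therefore fast if
$\mu_{w\alpha}\ge1/r$ and $\alpha(\xi)\ne0$. The number of edges at $w$
that satisfy the first condition does not depend on $w$. The second
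condition fails only on the second leg, and only for
$\alpha\in\{\alpha_1,2\alpha_1\}$. Choose $w_*$ to maximize
$\mu_{w\alpha_1}$. Since $\mu_{2\beta}=\mu_\beta/2$, the number of edges
lost to the second condition is largest at $w_*$, for every $r$.

Put $b_\alpha=a$ for $\alpha\in\{\alpha_1,2\alpha_1\}$ and $b_\alpha=b$
otherwise. Let $d(t)$ be the sum of the $m_\alpha$ over those
$\alpha\in\Sigma^+$ with $1/\mu_{w_*\alpha}<t<b_\alpha$. Cut $(0,b)$ at
$a$ and at the points $1/\mu_\beta$. On each piece $(r,s)$ with $r>0$,
every vertex lies on at least $d$ fast edges, by the choice of $w_*$. As
in \eqref{final},
\[
 |\varphi_{i\nu}(\exp h)|^2\le\En(b)\lesssim
 \prod_{\alpha\in\Sigma^+}\max(1,b_\alpha\mu_{w_*\alpha})^{-m_\alpha}.
\]
Since $\alpha(h)\le6b_\alpha$, the theorem follows by keeping the term
$w=w_*$.
\end{proof}

\end{document}
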